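\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathbb{X}}

\begin{document}

\title[Components of the ranges of divisor functions]{Random Euler Products and the Number of Connected Components of the Range of a Divisor Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(c)$ be the number of connected components of the closure of the range of $\sigma_c(n)=\sum_{d\mid n}d^c$. We study which values $N(c)$ takes, how fast it grows, and whether it is monotone. Zubrilina showed that the value $4$ is omitted for real $c<-1$. We prove that for complex $c$ no positive integer is omitted. In fact, on each vertical line $\re c=-r$ with $1<r<1.8877\ldots$, every positive integer is attained on a set of positive lower density. On the real axis we show that $\log N(-r)\ll r\log r$, improving the bound $r^{20/9+o(1)}$. This is sharp up to the factor $\log r$. Finally, we prove that $N(-r)$ is not monotone in $r$, and that it has arbitrarily large downward jumps.
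\end{abstract}

\maketitle

\section{Introduction}

A basic question about an arithmetic function is what its set of values looks like. For a complex number $c$, consider the divisor function
\[\sigma_c(n)=\sum_{d\mid n}d^c.\]
The values of $\sigma_{-1}$ are dense in $[1,\infty)$, see Laatsch \cite{La}. For $r>1$ the values of $\sigma_{-r}$ lie in $[1,\zeta(r)]$, and Defant \cite{De1} proved that they are dense in this interval if and only if $r\le\eta$, where
\[\eta=1.8877\ldots.\]
Sanna \cite{Sa} showed that for every $r>1$ their closure is a finite union of intervals. Defant \cite{De2} extended this to complex exponents: if $N(c)$ denotes the number of connected components of $\overline{\sigma_c(\mathbb{N})}$, then $N(c)$ is finite whenever $\re c\le0$ and $c\ne0$.

Three problems about $N(c)$ grew out of this work. The first is to decide which positive integers are values of $N$. Zubrilina \cite{Zu} discovered that $N(-r)\neq4$ for all real $r>1$. The second is to find the rate of growth of $N(-r)$. Zubrilina proved that
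\begin{equation}\label{Zub}
\pi(r)+1\le N(-r)\le\exp\big(r^{20/9+o(1)}\big),
\end{equation}
and Achenjang and Berger \cite{AB} gave lower bounds of exponential type. The third, which is also studied in \cite{AB}, is to decide whether $N(-r)$ is a non-decreasing function of $r$.

In this article we solve the first problem for complex $c$, we solve the third, and we determine $\log N(-r)$ up to a factor $\log r$. We do not decide whether infinitely many integers are omitted when $c$ is restricted to the real axis.

Throughout, $p$ and $q$ denote primes, $\log$ is the natural logarithm, and $c=-r+it$ with $r>1$. For a property $\mathcal{E}$ of $t$ we write
\[\mathbb{P}_T(\mathcal{E})=\frac1T\meas\{t\in[T,2T]:\mathcal{E}\text{ holds}\}.\]

\begin{thm}\label{every}
Let $1<r<\eta$. There is a constant $C=C(r)$ such that for every integer $k\ge1$ we have
\[\liminf_{T\to\infty}\mathbb{P}_T\big(N(-r+it)=k\big)\ge\exp\big(-Ck^{2r/(r-1)}\big).\]
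\end{thm}

To prove this we follow Bohr and Jessen \cite{BJ} in modelling the numbers $p^{it}$ by independent random variables $\X(p)$, uniformly distributed on the unit circle. We prescribe the Euler factors at the small primes. Most of them are made nearly real, while $k-1$ of them are given nearly the same small imaginary part. The logarithms of the values of $\sigma_c$ then fall into $k$ horizontal layers. For typical $t$ the large primes thicken each layer enough to make it connected, but not enough to join it to its neighbours.

The same model shows that large values of $N$ are rare, so that the bound in Theorem \ref{every} has the right general shape.

\begin{thm}\label{tail}
Let $r>1$ and $0<\epsilon<1/(2r-2)$ be fixed. For all large $V$ we have
\[\limsup_{T\to\infty}\mathbb{P}_T\big(N(-r+it)>V\big)\le\exp\big(-V^{1/(2r-2)-\epsilon}\big).\]
\end{thm}

We now turn to the real axis.

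\begin{thm}\label{growth}
There is an absolute constant $a>0$ such that for all large $r$ we have
\[ar\le\log N(-r)\le\frac{21}{19}\,r\log r.\]
\end{thm}

The point of Theorem \ref{growth} is the upper bound, which lowers the exponent $20/9$ in \eqref{Zub} to its true value $1$. The lower bound is in the spirit of \cite{AB}, and we include a short proof for completeness. In spite of this rapid growth, $N(-r)$ sometimes decreases.

\begin{thm}\label{drops}
There is an $r_0\in(30,40)$ such that $N(-r)>N(-r_0)$ for all $r<r_0$ sufficiently close to $r_0$. Furthermore, there are arbitrarily large $r_0$ such that
\begin{equation}\label{bigdrop}
N(-r)\ge N(-r_0)+2^{\pi(\sqrt{r_0}/2)}
\end{equation}
for all $r<r_0$ sufficiently close to $r_0$.
\end{thm}

\subsection{Applications}
By Defant's theorem $N(c)=1$ on the real segment $-\eta\le c<-1$. Theorem \ref{every} shows at once that the behaviour above this segment is as different as it could be.

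\begin{cor}
For every $\epsilon>0$, the function $N$ maps the strip $-1-\epsilon<\re c<-1$ onto the set of all positive integers.
\end{cor}

The loss in the upper bound of Theorem \ref{growth} comes from the possibility of long gaps between primes. A standard hypothesis on these gaps removes most of it.

\begin{cor}\label{cramer}
Assume Cram\'er's conjecture, in the form that the gap following a prime $p$ is $O((\log p)^2)$. Then for large $r$ we have
\[\log N(-r)\le r\log\log r+O(r).\]
\end{cor}

We expect that the lower bound gives the true order.

\begin{Con}
As $r\to\infty$ we have $\log N(-r)\asymp r$.
\end{Con}

The paper is arranged as follows. Section \ref{prelim} writes the closure of the range as an infinite sum of compact sets and collects estimates for primes. Section \ref{model} compares $p^{it}$ with the random model and describes the contribution of the large primes. Section \ref{dist} proves Theorems \ref{every} and \ref{tail}. Section \ref{growthsec} proves Theorem \ref{growth} and Corollary \ref{cramer}, and Section \ref{dropsec} proves Theorem \ref{drops}.

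\section{Preliminaries}\label{prelim}

\subsection{Background on the range of $\sigma_c$}
For $|z|\le1/2$ and $j\ge0$ put
\[L_j(z)=\log(1-z^{j+1})-\log(1-z),\qquad L_\infty(z)=-\log(1-z),\]
with the principal branch. Thus $L_0=0$, $L_1(z)=\log(1+z)$ and $\sigma_c(p^j)=\exp L_j(p^c)$. Define
\[u_p=-\log(1-p^{-r}),\qquad s_p=\log(1+p^{-r}),\qquad R(y)=\sum_{p>y}u_p,\]
so that $s_p<p^{-r}<u_p\le2p^{-r}$. The set
\[D_p=\{L_j(p^c):0\le j\le\infty\}\]
is compact, contains $0$, and lies in the disc $|w|\le2u_p$. We write
\[\K(y)=\sum_{p>y}D_p,\qquad \K=\K(1),\]
where a sum of sets means the set of all sums with one term from each. These sets are continuous images of products of copies of the compact space $\{0,1,\dots,\infty\}$, and in such a product the finitely supported sequences are dense. Hence they are compact, and
\begin{equation}\label{closure}
\overline{\sigma_c(\mathbb{N})}=\exp(\K).
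\end{equation}
For a prime power $p^j$ with $j\ge1$ we define the increment
\[\delta(p^j)=L_j(p^c)-L_{j-1}(p^c).\]

The following test for connectedness is modelled on Hata's criterion for self-similar sets \cite{Ha}.

\begin{lem}\label{connected}
Let $\mathcal{P}$ be a set of primes, and for $x\ge1$ put $B(x)=\sum_{q\in\mathcal{P},\,q>x}D_q$. Suppose that $\delta(p^j)\in B(p)-B(p)$ for all $p\in\mathcal{P}$ and $j\ge1$. Then $B(1)$ is connected.
\end{lem}

\begin{proof}
Suppose that $B(1)$ is the union of two disjoint non-empty compact sets. They lie at some distance $\gamma>0$ from each other. Call a subset of $B(1)$ \emph{unsplit} if it is contained in one of them. We claim that for every integer $x\ge1$ and every $w\in\sum_{q\in\mathcal{P},\,q\le x}D_q$, the set $w+B(x)$ is unsplit.

This holds for large $x$, since then $B(x)$ has diameter less than $\gamma$. In passing from $x$ to $x-1$ there is nothing to prove unless $x=p\in\mathcal{P}$. In that case
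\[w+B(p-1)=\bigcup_{0\le j\le\infty}\big(w+L_j(p^c)+B(p)\big),\]
and each set on the right is unsplit. By hypothesis the sets with indices $j-1$ and $j$ meet. So all those with finite index lie in the same part. That part is closed, so it also contains the set with index $\infty$. This proves the claim, and the case $x=1$ is a contradiction.
\end{proof}

Now suppose that $c=-r$ is real. Then the points $L_j(p^{-r})$ increase from $0$ to $u_p$ in steps
\begin{equation}\label{steps}
\delta(p^j)=\log\Big(1+\frac{p^{-jr}}{1+p^{-r}+\dots+p^{-(j-1)r}}\Big)\le s_p.
\end{equation}
It follows that
\begin{equation}\label{fill}
D_p+[0,U]=[0,u_p+U]\qquad\text{whenever }U\ge s_p.
\end{equation}
Following \cite{Zu}, we call $p$ \emph{$r$-mighty} if $s_p>R(p)$. The first part of the next lemma is known from \cite{De1,Sa,Zu}.

\begin{lem}\label{mighty}
Let $c=-r$ be real.
\begin{enumerate}
\item If no prime $p>Y$ is $r$-mighty, then $\K(Y)=[0,R(Y)]$.
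\item If $r<\eta$, there is a $\beta=\beta(r)\in(0,1)$ such that $s_p\le(1-\beta)R(p)$ for all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Repeated use of \eqref{fill} gives $[0,R(Y)]=\sum_{Y<p\le x}D_p+[0,R(x)]$ for every $x>Y$. Let $x\to\infty$, and recall that $\K(Y)$ is a closed subset of $[0,R(Y)]$.

(2) An element of $\K$ is at least $s_p$ if it has a non-zero term at some prime $q\le p$, and is at most $R(p)$ otherwise. So a mighty prime disconnects $\K$. Fix $r'\in(r,\eta)$. By Defant's theorem no prime is $r'$-mighty. For $q>p$ the ratio
\[\frac{u_q}{s_p}=\frac{q^ru_q}{p^rs_p}\Big(\frac pq\Big)^r\]
is strictly decreasing in $r$, because $q^ru_q$ decreases and $p^rs_p$ increases. Hence at $r$ we have $R(p)/s_p>1$ for every $p$. This ratio tends to infinity with $p$, by \eqref{pnt} below, and the result follows.
\end{proof}

\subsection{Estimates for sums over primes}
Put $n_x=\pi(2x)-\pi(x)$. For fixed $r>1$ the prime number theorem gives
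\begin{equation}\label{pnt}
n_x\sim\frac{x}{\log x},\qquad R(x)\sim\frac{x^{1-r}}{(r-1)\log x}.
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{integral}
\sum_{n\ge x}n^{-r}\le x^{-r}\Big(1+\frac{x}{r-1}\Big).
\end{equation}
Define
\[S_x(t)=\sum_{x<p\le2x}p^{2it}.\]

\begin{lem}\label{primesum}
Let $T$ be large.
\begin{enumerate}
\item If $2\le x\le\sqrt T$, then $\mathbb{P}_T(|S_x(t)|\ge n_x/2)\ll1/n_x$.
\item If $x>\sqrt T$ and $T\le t\le2T$, then $|S_x(t)|<n_x/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives $\int_T^{2T}|S_x(t)|^2dt\ll(T+x)n_x$. Chebyshev's inequality now proves (1).

The Vinogradov--Korobov zero-free region \cite[Chapter 8]{IK} and Perron's formula give the standard estimate
\[\sum_{n\le v}\Lambda(n)n^{i\xi}=\frac{v^{1+i\xi}}{1+i\xi}+O\big(v\exp(-(\log v)^{1/4})\big),\]
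uniformly for $|\xi|\le v^3$. We use it with $\xi=2t$ and $x\le v\le2x$. Removing the higher prime powers and summing by parts, we obtain $S_x(t)=o(x/\log x)$ as $T\to\infty$, uniformly in the range of (2).
\end{proof}

\section{The large primes and the random model}\label{model}

We say that $t$ is \emph{$y$-regular} if $|S_x(t)|<n_x/2$ for each of $x=y,2y,4y,\dots$. We first show that most $t$ are $y$-regular, even after the phases of the primes up to $y$ have been prescribed.

\begin{lem}\label{random}
Let $y$ be large. Let $\Omega$ be an open subset of the torus $\prod_{p\le y}\{|z|=1\}$, of Haar probability $\alpha$. Then
\[\liminf_{T\to\infty}\mathbb{P}_T\big((p^{it})_{p\le y}\in\Omega\text{ and }t\text{ is $y$-regular}\big)\ge\alpha\big(1-e^{-y/(20\log y)}\big).\]
\end{lem}

\begin{proof}
Hoeffding's inequality, applied to real and imaginary parts, gives
\[\mathbb{P}\Big(\Big|\sum_{x<p\le2x}\X(p)^2\Big|\ge\frac{n_x}2\Big)\le4e^{-n_x/16}.\]
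By \eqref{pnt}, the sum of these bounds over $x=2^jy$, $j\ge0$, is at most $e^{-y/(20\log y)}$.

Fix $J\ge 1$. Consider the event that $(\X(p))_{p\le y}\in\Omega$ and that $|\sum_{x<p\le2x}\X(p)^2|<n_x/2$ for $x=2^jy$, $0\le j\le J$. It is an open subset of a finite-dimensional torus. By independence its probability is at least $\alpha(1-e^{-y/(20\log y)})$. The numbers $\log p$ are linearly independent over $\mathbb{Q}$. So by the Kronecker--Weyl theorem, the same lower bound holds for the $\liminf$ of the $\mathbb{P}_T$-measure of the corresponding event for $p^{it}$.

By Lemma \ref{primesum}, imposing the conditions with $j>J$ costs $O(\sum_{j>J}1/n_{2^jy})$ for large $T$. Letting $J\to\infty$ completes the proof.
\end{proof}

Regularity says that the numbers $p^c$ do not cluster around a line. We use this to show that $\K(y)$ is thick in every direction. Put
\[\rho_x=\tfrac18(2x)^{-r}n_x.\]

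\begin{lem}\label{disc}
Let $y$ be large in terms of $r$, and let $t$ be $y$-regular.
\begin{enumerate}
\item For $x=y,2y,4y,\dots$, the set $\K(x)-\K(x)$ contains the disc $|w|\le\rho_x$.
\item For $p>y$ and $j\ge1$ we have $\delta(p^j)\in\K(p)-\K(p)$. In particular $\K(y)$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_p=\log(1+p^c)\in D_p$, so that $|v_p-p^c|\le p^{-2r}$. Consider the compact convex set
\[Z_x=\Big\{\sum_{x<p\le2x}\lambda_pv_p:-1\le\lambda_p\le1\Big\}.\]
Its support function in the direction $e^{i\theta}$ is
\begin{align*}
\sum_{x<p\le2x}|\re(e^{-i\theta}v_p)|&\ge(2x)^{-r}\sum_{x<p\le2x}\cos^2(t\log p-\theta)-n_xx^{-2r}\\
&\ge(2x)^{-r}\,\frac{n_x-|S_x(t)|}2-n_xx^{-2r}\ge\rho_x.
\end{align*}
Hence $Z_x$ contains the disc $|w|\le\rho_x$.

Take $w$ in this disc. The vectors $(\lambda_p)$ which represent $w$ form a non-empty polytope, cut out of a cube by two real linear equations. At a vertex of this polytope all but at most two of the $\lambda_p$ are $\pm1$. Replacing the exceptions by $0$, we find $\varepsilon_p\in\{0,\pm1\}$ such that
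\[\Big|w-\sum_{x<p\le2x}\varepsilon_pv_p\Big|\le4x^{-r}\le\rho_{2x}.\]
We may therefore repeat the argument on the remainder, with $2x$ in place of $x$, and so on. This gives $w=\sum_{p>x}\varepsilon_pv_p$, which lies in $\K(x)-\K(x)$. This proves (1).

For (2), choose $x=2^iy$ with $p\le x<2p$. Then $\K(x)\subseteq\K(p)$, and $|\delta(p^j)|\le4u_p\le8p^{-r}\le\rho_x$ since $n_x$ is large. So the first claim follows from (1), and the second from Lemma \ref{connected}.
\end{proof}

\section{The distribution of values of $N(-r+it)$}\label{dist}

In this section all constants may depend on $r$.

\subsection{Proof of Theorem \ref{tail}}
Let $y$ be large and let $t$ be $y$-regular. The set $\K$ is the union of the sets $w+\K(y)$ with $w\in\sum_{p\le y}D_p$. By Lemma \ref{disc} each of these is connected, and two of them meet if the corresponding points $w$ are at most $\rho_y$ apart. Choosing one $w$ for each component of $\K$, we obtain a $\rho_y$-separated subset of the disc $|w|\le2\log\zeta(r)$. By \eqref{closure} we deduce that
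\[N(-r+it)\ll\rho_y^{-2}\ll y^{2r-2}(\log y)^2.\]
Take $y=V^{1/(2r-2)-\epsilon/2}$ with $V$ large. Then $N(-r+it)\le V$ for every $y$-regular $t$. The theorem follows from Lemma \ref{random}, with $\Omega$ the whole torus.\qed

\subsection{Proof of Theorem \ref{every}}

\subsubsection{Choice of parameters}
Let $\beta$ be as in Lemma \ref{mighty}. By \eqref{pnt} there is a constant $c_0\in(0,1]$ with $\rho_y\ge c_0R(y)$ for all large $y$.

Let $Q=C_1k^2$, and let $\mathcal{S}$ be a set of $k-1$ primes in $(Q,2Q]$. Since $u_q/R(q)\ll(\log q)/q$, we can choose the constant $C_1\ge2$ so large that $\mathcal{S}$ exists and
\begin{equation}\label{special}
u_q\le\frac{\beta}{2k}R(q),\qquad q^{-r}\le\frac{c_0}{400k}\qquad(q\in\mathcal{S}).
\end{equation}
Next put
\[y=C_2Q^{r/(r-1)},\qquad\rho=c_0R(y),\qquad h=6R(y),\]
and fix $A>1$ with $A^{1-r}\le\beta/4$. By \eqref{pnt}, we can choose the constant $C_2$ so large that $y>2Q$, that $\rho\le\rho_y$, that Lemmas \ref{random} and \ref{disc} apply, and that
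\begin{equation}\label{ychoice}
h\le\tfrac12(2Q)^{-r},\qquad R(y)\le\tfrac\beta2R(y/A),\qquad(A/y)^r\le\rho/4.
\end{equation}

We impose the following conditions on $t$:
\begin{enumerate}
\item[(a)] $|p^{it}-1|<\rho/(8y)$ for all $p\le y$ with $p\notin\mathcal{S}$;
\item[(b)] $|\im q^c-h|<\rho/(16k)$ for all $q\in\mathcal{S}$;
\item[(c)] $t$ is $y$-regular.
\end{enumerate}
Conditions (a) and (b) restrict each $p^{it}$, $p\le y$, to an open subset of the circle of measure $\gg\rho/y\ge y^{-O(1)}$. For (b) this uses the first inequality in \eqref{ychoice}. By Lemma \ref{random},
\[\liminf_{T\to\infty}\mathbb{P}_T\big(\text{(a), (b) and (c) hold}\big)\ge y^{-O(\pi(y))}\ge\exp\big(-O(k^{2r/(r-1)})\big).\]
It remains to prove that (a), (b) and (c) imply $N(c)=k$.

\subsubsection{The primes outside $\mathcal{S}$}
Let $b_1<\dots<b_n$ be the primes up to $y$ which are not in $\mathcal{S}$. For $0\le i\le n$ put
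\[B_i=\sum_{i<l\le n}D_{b_l}+\K(y),\qquad U_i=\sum_{i<l\le n}u_{b_l}+\frac\rho4.\]
We first check that
\begin{equation}\label{slack}
s_{b_i}\le U_i\qquad(1\le i\le n).
\end{equation}
If $b_i>y/A$, this follows from the last inequality in \eqref{ychoice}. If $b_i\le y/A$, then \eqref{special}, \eqref{ychoice} and Lemma \ref{mighty} give
\[U_i\ge R(b_i)-\sum_{q\in\mathcal{S},\,q>b_i}u_q-R(y)\ge(1-\beta)R(b_i)\ge s_{b_i}.\]

Next we claim that for $0\le i\le n$ we have
\begin{equation}\label{stadium}
B_i-B_i\supseteq\{x+v:\ x\in[-U_i,U_i],\ v\in\mathbb{C},\ |v|\le\rho/2\}.
\end{equation}
By symmetry we may take $x\ge0$. Applying \eqref{fill} and \eqref{slack} with the real exponent $-r$, we can write
\[x=\sum_{i<l\le n}L_{j_l}(b_l^{-r})+e,\qquad0\le e\le\rho/4.\]
We have $|L_j'(z)|\le4$ for $|z|\le1/2$ and all $j$. So (a) gives
\begin{equation}\label{near}
|L_j(b_l^c)-L_j(b_l^{-r})|\le\frac{\rho}{4y}\qquad(0\le j\le\infty).
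\end{equation}
Therefore $x+v-\sum_{l>i}L_{j_l}(b_l^c)$ has modulus at most $\rho$. By Lemma \ref{disc} it belongs to $\K(y)-\K(y)$. Since each $D_p$ contains $0$, this proves \eqref{stadium}.

By \eqref{steps} and \eqref{near}, each increment $\delta(b_i^j)$ is within $\rho/2$ of the interval $[0,s_{b_i}]$. Hence it lies in $B_i-B_i$, by \eqref{slack} and \eqref{stadium}. Together with Lemma \ref{disc}(2), this verifies the hypothesis of Lemma \ref{connected} for the set of all primes outside $\mathcal{S}$. Thus $B_0$ is connected. From \eqref{near} we also see that
\begin{equation}\label{thin}
|\im w|\le\frac\rho4+2R(y)\qquad(w\in B_0).
\end{equation}

\subsubsection{The layers}
For $|z|\le1/4$ and $1\le j\le\infty$ we have $|L_j'(z)-1|\le4|z|$. The function $L_j(z)-z$ is real on the real axis, so integration along a vertical segment gives
\[|\im L_j(z)-\im z|\le4|z|\,|\im z|.\]
For $q\in\mathcal{S}$ and $1\le j\le\infty$, it follows from (b) and \eqref{special} that
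\begin{equation}\label{height}
|\im L_j(q^c)-h|\le\frac{\rho}{16k}+8q^{-r}h\le\frac{\rho}{4k}.
\end{equation}

For $0\le\ell\le k-1$, let $E_\ell$ be the set of sums $\sum_{q\in\mathcal{S}}L_{j_q}(q^c)$ in which exactly $\ell$ of the indices $j_q$ are non-zero. Each $E_\ell$ is non-empty, and
\[\K=\bigcup_{\ell=0}^{k-1}(E_\ell+B_0).\]
Let $w,w'\in E_\ell$. Then $|\im(w-w')|\le\rho/2$ by \eqref{height}. Since $r<2$, we also have
\[|\re(w-w')|\le\sum_{q\in\mathcal{S}}4u_q\le\frac1{50}<u_2\le U_0.\]
By \eqref{stadium}, the connected sets $w+B_0$ and $w'+B_0$ meet. Hence $E_\ell+B_0$ is connected.

On the other hand, by \eqref{thin} and \eqref{height}, every $w\in E_\ell+B_0$ satisfies
\[|\im w-\ell h|\le\frac\rho2+2R(y)\le\frac5{12}h.\]
These $k$ closed strips are disjoint, so $\K$ has exactly $k$ components. Finally $|\im w|\le kh<1$ on $\K$, so the exponential maps $\K$ homeomorphically onto its image. By \eqref{closure} we conclude that $N(c)=k$.\qed

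\section{Proofs of Theorem \ref{growth} and Corollary \ref{cramer}}\label{growthsec}

For the rest of the paper $c=-r$ is real and $r\ge5$. Then $N(-r)$ is the number of components of $\K\subset\mathbb{R}$. The letter $m$ denotes a prime power, and implied constants are absolute. From \eqref{steps} we have
\begin{equation}\label{deltasize}
(1-2^{1-r})\,m^{-r}\le\delta(m)\le m^{-r}.
\end{equation}
The elements of $\K$ are exactly the sums $\sum_m\varepsilon_m\delta(m)$, where the \emph{digits} $\varepsilon_m\in\{0,1\}$ satisfy $\varepsilon_{p^{j+1}}\le\varepsilon_{p^j}$. We put $\tau(x)=\sum_{m>x}\delta(m)$.

\subsection{The upper bound}
We compare the total length of $\K$ with the length of its shortest component.

\begin{pro}\label{volume}
Let $r$ be large and $Y\ge1$. If no prime $p>Y$ is $r$-mighty, then
\[\log N(-r)\le r\log\Big(\frac{Y}{r\log r}\Big)+O(r).\]
\end{pro}

\begin{proof}
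By Lemma \ref{mighty}, $\K$ is a union of translates of $[0,R(Y)]$. So each component has length at least $R(Y)$, and $R(Y)\ge(2Y)^{-r}$ by Bertrand's postulate.

Let $x=r\log r$. There are $O(r)$ prime powers up to $x$. Once the digits at these are fixed, an element of $\K$ is confined to an interval of length $\tau(x)$. By \eqref{deltasize} and \eqref{integral},
\[\meas\K\le2^{O(r)}\tau(x)\le e^{O(r)}x^{-r}.\]
Dividing by $(2Y)^{-r}$ gives the result.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{growth} and of Corollary \ref{cramer}]
Suppose that the two primes following $p$ are at most $p+G$, where $rG/p\le\log2$. Then
\[R(p)\ge2(p+G)^{-r}\ge2p^{-r}e^{-rG/p}\ge p^{-r}>s_p,\]
so $p$ is not $r$-mighty.

Baker, Harman and Pintz \cite{BHP} proved that $[x-x^{21/40},x]$ contains a prime for all large $x$. So we may take $G\ll p^{21/40}$, and Proposition \ref{volume} applies with some $Y\ll r^{40/19}$. This yields
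\[\log N(-r)\le\frac{21}{19}\,r\log r-r\log\log r+O(r),\]
which is enough. Under Cram\'er's conjecture we may take $G\ll(\log p)^2$, and hence $Y\ll r(\log r)^2$. This gives Corollary \ref{cramer}.
\end{proof}

\subsection{The lower bound}
We call a prime $p$ \emph{isolated} if
\[W(p):=\sum_{m\ne p}\min\Big(\frac mp,\frac pm\Big)^r\le\frac14.\]
By \eqref{deltasize}, an isolated prime satisfies
\begin{equation}\label{isolated}
\tau(p)\le\tfrac12\delta(p),\qquad\delta(m)\ge3\delta(p)\quad\text{for all }m<p.
\end{equation}
For a finite set $\mathcal{A}$ of primes, let $z_{\mathcal{A}}=\sum_{p\in\mathcal{A}}\delta(p)\in\K$. Its digits are $1$ on $\mathcal{A}$ and $0$ elsewhere.

\begin{lem}\label{separate}
Let $\mathcal{A}$ be a finite set of isolated primes. If $w\in\K$ has a digit sequence which first differs from that of $z_{\mathcal{A}}$ at $m$, then $|w-z_{\mathcal{A}}|\ge\delta(m)/2$.
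\end{lem}

\begin{proof}
If $m\in\mathcal{A}$, then $z_{\mathcal{A}}-w\ge\delta(m)-\tau(m)\ge\delta(m)/2$. If $m\notin\mathcal{A}$, then
\[w-z_{\mathcal{A}}\ge\delta(m)-\sum_{q\in\mathcal{A},\,q>m}\delta(q).\]
If the last sum is not empty, let $p$ be the least prime in it. By \eqref{isolated} the sum is at most $\delta(p)+\tau(p)\le\frac32\delta(p)\le\frac12\delta(m)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{growth}]
Let $\mathcal{G}$ be a finite set of isolated primes. We claim that $N(-r)\ge2^{|\mathcal{G}|}$.

Take distinct subsets $\mathcal{A},\mathcal{A}'$ of $\mathcal{G}$. Let $p$ be the least prime which lies in just one of them, say in $\mathcal{A}'$, and put $z=z_{\mathcal{A}\cap[1,p)}$. By Lemma \ref{separate} and \eqref{isolated}, an element of $\K$ whose digits differ from those of $z$ below $p$ is at distance at least $\frac32\delta(p)$ from $z$. Every other element is at most $z+\frac12\delta(p)$ or at least $z+\delta(p)$, according to its digit at $p$. Thus $z+\frac34\delta(p)$ is not in $\K$, and it lies between $z_{\mathcal{A}}$ and $z_{\mathcal{A}'}$. This proves the claim.

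Now let $x=\kappa r\log r$, where $\kappa>0$ is a small constant, and let $r$ be large. We estimate $\sum_{x<p\le2x}W(p)$. The terms with $m\notin(x/2,4x]$ contribute $O(x^22^{-r})=O(1)$. Every other term is at most $e^{-|m-p|/\lambda}$, where $\lambda=4x/r=4\kappa\log r$. The $O(\sqrt x)$ values of $m$ which are not prime therefore contribute $O(\lambda\sqrt x)$.

For prime $m$ we use the standard sieve bound \cite[Chapter 6]{IK}: for $d\ge1$, the number of primes $p\le2x$ such that $p+d$ or $p-d$ is prime is $\ll(d/\varphi(d))\,x/(\log x)^2$. Since $d/\varphi(d)$ has bounded mean value, we obtain
\[\sum_{x<p\le2x}W(p)\ll\frac{x}{(\log x)^2}\sum_{d\ge1}\frac{d}{\varphi(d)}e^{-d/\lambda}+\lambda\sqrt x\ll\frac{\kappa x}{\log x}.\]
If $\kappa$ is small enough, at least half of the primes in $(x,2x]$ are therefore isolated. There are $\gg\kappa r$ of these, and the result follows from the claim.
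\end{proof}

\section{Failure of monotonicity: Proof of Theorem \ref{drops}}\label{dropsec}

We now write $\K_r$ and $\delta_r$ to show the dependence on $r$. By dominated convergence, $\sum_m|\delta_r(m)-\delta_{r'}(m)|\to0$ as $r'\to r$. So $\K_r$ varies continuously in the Hausdorff metric. In particular, a point outside $\K_r$ stays outside $\K_{r'}$ for $r'$ near $r$.

Say that positive integers $a$ and $b$ are \emph{linked at $r$} if $\log\sigma_{-r}(a)$ and $\log\sigma_{-r}(b)$ lie in the same component of $\K_r$. By the previous remark, the set of $r$ at which they are linked is closed. The next lemma shows that when a gap closes, the loss cannot be made up by gaps which open at the same moment.

\begin{lem}\label{closing}
Let $r_1<r_0$, and let $a_1,b_1,\dots,a_n,b_n$ be positive integers. Suppose that no two of these $2n$ integers are linked at any $r\in[r_1,r_0)$, but that $a_i$ and $b_i$ are linked at $r_0$ for every $i$. Then $N(-r)\ge N(-r_0)+n$ for all $r<r_0$ sufficiently close to $r_0$.
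\end{lem}

\begin{proof}
Choose one point in each bounded gap of $\K_{r_0}$. These points cut $\mathbb{R}$ into $N(-r_0)$ open intervals. For $r$ close to $r_0$, the chosen points lie outside $\K_r$ and each interval meets $\K_r$. Moreover, for each $i$, the two points $\log\sigma_{-r}(a_i)$ and $\log\sigma_{-r}(b_i)$ lie in the same interval. If in addition $r<r_0$, an interval which contains $j\ge1$ of these pairs contains at least $2j\ge j+1$ components of $\K_r$. Summing over the intervals proves the lemma.
\end{proof}

We also need short clusters of primes with no other primes nearby. The device for obtaining them is due to Banks, Freiberg and Turnage-Butterbaugh \cite{BFT}.

\begin{lem}\label{cluster}
There are absolute constants $k_0$ and $H$ with the following property. For every positive integer $M$ there are arbitrarily large primes $p_1<\dots<p_\ell\le p_1+H$, with $3\le\ell\le k_0$, such that $[p_1-M,p_\ell+M]$ contains no other prime.
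\end{lem}

\begin{proof}
By the Maynard--Tao theorem (see \cite{Ma} and \cite{BFT}), there is a $k_0$ such that, for any admissible family of $k_0$ distinct linear forms $gn+b_i$ with $g\ge1$, at least three of the forms are prime for infinitely many $n$. Here admissible means that no prime divides the product of the forms for every $n$.

Fix $0=h_1<\dots<h_{k_0}=H$ such that the forms $n+h_i$ are admissible. To the integers $d\in[-M,H+M]$ other than the $h_i$, assign distinct primes $q_d>H+M$. Let $g=\prod_dq_d$, and choose $b$ with $b\equiv-d\pmod{q_d}$ for every such $d$. Then the forms $gn+b+h_i$ are admissible, while each $gn+b+d$ is composite for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drops}]
We begin with the explicit example. Take $r=30$, measure lengths in units of $191^{-30}$, and put $x_q=(191/q)^{30}$. For $q\ge191$, every non-zero element of $D_q$ equals $x_q$ up to a relative error below $10^{-60}$. For $q\le181$, every non-zero element of $D_q$ exceeds $4$. We have
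\[x_{191}=1,\quad x_{193}=0.7316\ldots,\quad x_{197}=0.3953\ldots,\quad x_{199}=0.2920\ldots.\]
Every subset sum of these four numbers is below $1.024$ or above $1.126$. Treating the primes $211$, $223$, $227$, $229$, $233$ individually, and summing over all odd integers from $239$ on, we find
\[\sum_{q\ge211}x_q<0.0505+0.0096+0.0057+0.0044+0.0026+0.0012\Big(1+\frac{239}{58}\Big)<0.08.\]
So the point $1.11$ is not in $\K_{30}$. It separates $\delta_{30}(191)$ from the larger number $\delta_{30}(193)+\delta_{30}(197)$. Thus $191$ and $193\cdot197$ are not linked at $30$.

On the other hand,
\[(191/193)^{40}+(191/197)^{40}<0.96.\]
Hence $\delta_r(191)=\delta_r(193)+\delta_r(197)$ for some $r\in(30,40)$, and there the two integers are linked. Let $r_0$ be the least $r\ge30$ at which they are linked. The first assertion follows from Lemma \ref{closing} with $n=1$.

\smallskip
We now prove \eqref{bigdrop}. Choose $M$ so large that
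\[(1+10H)e^{-M/(10H)}<\tfrac1{10},\qquad e^{M/(10H)}\ge6(k_0+1).\]
Take a cluster from Lemma \ref{cluster} with $p=p_1$ large, and put $r_1=p/(10H)$. By \eqref{integral}, for all $r\ge r_1$ we have
\begin{equation}\label{clustertail}
\sum_{q>p_\ell}\Big(\frac pq\Big)^r\le\Big(1+\frac Mp\Big)^{-r_1}\Big(1+\frac{p+M}{r_1-1}\Big)<\frac1{10}.
\end{equation}
For $q\ge p$, the non-zero elements of $D_q$ are $(1+o(1))q^{-r}$ as $p\to\infty$. So for $r\ge r_1$ we have
\[\K_r(p-1)\subseteq[0,V),\qquad\text{where }V=(k_0+1)p^{-r}.\]

Let $\mathcal{G}$ be the set of primes $q\le\sqrt p/2$. For $q\in\mathcal{G}$ and $r\ge r_1$ we have $r/q\ge\sqrt p/(5H)$, so that
\[W(q)\le qe^{-r/q}+e^{-r/(2q)}\Big(1+\frac{q+1}{r-1}\Big)\le\frac14.\]
Thus every prime in $\mathcal{G}$ is isolated.

Fix $\mathcal{A}\subseteq\mathcal{G}$. Since $q^2<p$ for $q\in\mathcal{A}$, the elements of $\K_r$ whose digits agree with those of $z_{\mathcal{A}}$ below $p$ form exactly the set $z_{\mathcal{A}}+\K_r(p-1)$. For any other element, the first difference occurs at some $m<p$. Because $\varepsilon_{q^{j+1}}\le\varepsilon_{q^j}$, this $m$ is a prime or the square of a prime in $\mathcal{A}$. In both cases $m\le p-M$. By Lemma \ref{separate}, the distance of this element from $z_{\mathcal{A}}$ is at least
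\[\tfrac13(p-M)^{-r}\ge\tfrac13e^{M/(10H)}p^{-r}\ge2V.\]
We have shown that for all $r\ge r_1$ and $\mathcal{A}\subseteq\mathcal{G}$,
\begin{equation}\label{copies}
\K_r\cap(z_{\mathcal{A}}-2V,\,z_{\mathcal{A}}+2V)=z_{\mathcal{A}}+\K_r(p-1)\subseteq[z_{\mathcal{A}},\,z_{\mathcal{A}}+V),
\end{equation}
and that the points $z_{\mathcal{A}}$ are at least $2V$ apart.

Put
\[a_{\mathcal{A}}=p_1\prod_{q\in\mathcal{A}}q,\qquad b_{\mathcal{A}}=p_2p_3\prod_{q\in\mathcal{A}}q.\]
By \eqref{copies}, integers attached to different sets $\mathcal{A}$ are not linked at any $r\ge r_1$. Also, $a_{\mathcal{A}}$ and $b_{\mathcal{A}}$ are linked at such an $r$ if and only if $\K_r(p-1)$ contains the segment joining $\delta_r(p_1)$ to $\delta_r(p_2)+\delta_r(p_3)$. This condition does not depend on $\mathcal{A}$.

At $r=r_1$ the condition fails. Indeed, in units of $p^{-r_1}$, the non-zero elements of $D_{p_1},\dots,D_{p_\ell}$ lie in $[0.9,1.01]$, because $(p/(p+H))^{r_1}\ge e^{-1/10}$. By \eqref{clustertail} the later primes contribute at most $0.11$. So $\K_{r_1}(p-1)$ omits the point $1.5$, which lies above $\delta_{r_1}(p_1)$ and below $\delta_{r_1}(p_2)+\delta_{r_1}(p_3)$.

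At $r=p$ we have $\delta_r(p_2)+\delta_r(p_3)\le2(p+2)^{-p}<\delta_r(p_1)$. So the segment shrinks to a point at some $r\in(r_1,p)$, and there the condition holds. Let $r_0$ be the least $r\ge r_1$ at which it holds, so that $r_1<r_0<p$. Lemma \ref{closing}, applied to the $2^{|\mathcal{G}|}$ pairs $(a_{\mathcal{A}},b_{\mathcal{A}})$, gives
\[N(-r)\ge N(-r_0)+2^{\pi(\sqrt p/2)}\ge N(-r_0)+2^{\pi(\sqrt{r_0}/2)}\]
for all $r<r_0$ sufficiently close to $r_0$. Since $r_0>p/(10H)$ can be made arbitrarily large, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} N. Achenjang and A. Berger, \emph{On gaps in the closures of images of divisor functions}, Int. J. Number Theory \textbf{15} (2019).

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem{BFT} W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015), 261--266.

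\bibitem{BJ} H. Bohr and B. Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{54} (1930), 1--35, and \textbf{58} (1932), 1--55.

\bibitem{De1} C. Defant, \emph{On the density of ranges of generalized divisor functions}, Notes Number Theory Discrete Math. \textbf{21} (2015).

\bibitem{De2} C. Defant, \emph{Connected components of complex divisor functions}, J. Number Theory \textbf{190} (2018).

\bibitem{Ha} M. Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{La} R. Laatsch, \emph{Measuring the abundancy of integers}, Math. Mag. \textbf{59} (1986), 84--92.

\bibitem{Ma} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

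\bibitem{Sa} C. Sanna, \emph{On the closure of the image of the generalized divisor function}, Unif. Distrib. Theory \textbf{12} (2017).

\bibitem{Zu} N. Zubrilina, \emph{On the number of connected components of the ranges of divisor functions}, arXiv preprint (2017).

\end{thebibliography}

\end{document}
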